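\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Non}{\mathrm{Non}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\begin{document}

\centerline{\bf A Rolle-Type Bound for the Number of Components}
\smallskip
\centerline{\bf of Fewnomial Hypersurfaces}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the number of connected components of the positive zero
set of an $m$-nomial exceeds by at most $m/2$ the largest number of
non-degenerate positive solutions of a square system with $m-1$
monomials. No smoothness is assumed. In any number of variables this
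gives the bound $\frac32\,2^{(m-3)(m-4)/2}+\frac m2$, which recovers
Perrucci's optimal bound for $m=4$ and improves the bound of Bihan,
Humbert and Tavenas by a factor exponential in $m$. For generic
exponents, we find the exact maximum number of non-compact components
for every number of variables and of monomials. Finally, we construct
$(2n+1)$-nomials in $n$ variables with only two negative coefficients
and more than $2^{n-1}$ components. Real exponents are allowed
throughout.
\end{abstract}

\section{Introduction.}

A real polynomial in one variable with $m$ terms has at most $m-1$
positive roots, whatever its degree. The usual proof of this
consequence of Descartes' Rule of Signs divides by a monomial,
differentiates, and applies Rolle's theorem, which reduces the problem
to a polynomial with one term less. In this paper we carry out the same
step for the connected components of a hypersurface.

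We follow the notation of \cite{LRW} and \cite{Per}. The open positive
orthant is denoted by $\R_+^n$, and $x^a=x_1^{a_1}\cdots x_n^{a_n}$.

\begin{defn}
An {\em $m$-nomial} in $n$ variables is a sum
$f(x)=\sum_{i=1}^m c_ix^{a_i}$ on $\R_+^n$, with non-zero real
coefficients and distinct exponent vectors $a_i\in\R^n$. Its Newton
polytope $\Newt(f)$ is the convex hull of the $a_i$. For
$Z=f^{-1}(0)$, we write $\Tot(Z)$, $\Comp(Z)$ and $\Non(Z)$ for the
numbers of all, of compact and of non-compact connected components of
$Z$. The maxima of $\Tot(Z)$ and $\Comp(Z)$ over all $f$ in $n$
variables with at most $m$ terms are called $P(n,m)$ and
$P_{comp}(n,m)$.
\end{defn}

\begin{defn}
$K'(n,m)$ is the largest number of non-degenerate solutions in
$\R_+^n$ of a system of $n$ such equations which together involve at
most $m$ exponent vectors.
\end{defn}

These numbers are finite (\cite{Kho}, \cite{LRW}). Building on the work
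of Li, Rojas and Wang \cite{LRW}, Perrucci \cite{Per} proved that
$$P(n,4)=3\qquad\hbox{and}\qquad
P(n,m)\le (n+1)^{m-1}2^{1+(m-1)(m-2)/2}.$$
He derived the general bound from the inequality
\begin{equation}\label{perr}
\Tot(Z)\le\sum_{i=0}^{n-1}2^i\frac{n!}{(n-i)!}\,P_{comp}(n-i,m-i),
\end{equation}
valid when $\dim\Newt(f)=n$.

Later bounds are expressed in terms of $d=\dim\Newt(f)$ and
$k=m-d-1$. After \cite{BS}, \cite{BRS} and \cite{FNR}, Bihan, Humbert
and Tavenas \cite{BHT} proved that a {\em smooth} zero set satisfies
\begin{equation}\label{bht}
\Tot(Z)\le 8\cdot2^{\binom{k-1}2}(d+1)^{k-1}.
\end{equation}
They also give a finer bound, a sum whose last term is the right-hand
side of (\ref{bht}) with $(e^2+3)/8$ in place of $8$. For $k=2$, Deng,
Rojas and Russell \cite{DRR} obtained the optimal bound $3$.

Both (\ref{perr}) and (\ref{bht}) handle the behavior at infinity by
adding up many auxiliary problems, attached to coordinate slices or to
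faces of the Newton polytope. Our first result replaces all of them by
a term linear in $m$.

\begin{thm}\label{rolle}
Let $f$ be an $m$-nomial in any number of variables, with
$d=\dim\Newt(f)\ge1$, and let $Z$ be its zero set, smooth or not. Then:
\begin{enumerate}
\item $\Tot(Z)\le K'(d,m-1)+\lfloor m/2\rfloor$.
\item If $d+3\le m\le 2d+1$, then
$\Tot(Z)\le\frac12\big(K'(d,m-1)+m-d\big)+1$.
\item $\Tot(Z)\le 2P_{comp}(d,m)+m-1$.
\end{enumerate}
\end{thm}

Any bound for square systems can be inserted here. With the recent one
of Wang and Wang \cite{WW} we get the following.

\begin{thm}\label{explicit}
If $d\ge2$ and $k=m-d-1\ge1$, then
$$\Tot(Z)\le\frac32\,2^{\binom{k-1}2}d^{\,k-1}+\frac m2 .$$
If $2\le k\le d$, then
$\Tot(Z)\le\frac34\,2^{\binom{k-1}2}d^{\,k-1}+\frac{k+3}2$.
For all $n$ and all $m\ge4$,
$$P(n,m)\le\frac32\,2^{(m-3)(m-4)/2}+\frac m2 .$$
\end{thm}

For $m=4$ the last inequality gives Perrucci's bound $P(n,4)\le3$. In
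the comparison with \cite{BHT}, the better constant is due to
\cite{WW}. What Theorem \ref{rolle} contributes is that singular zero
sets are covered, that the faces disappear, and that $d+1$ becomes $d$.
For plane curves, and for the maximum over all $n$, this last change
gains a factor of order $(3/2)^m$.

The proof compares $f$ with $m$-nomials having generic exponents. For
those, the problem of the non-compact components can be solved
completely.

\begin{defn}
An $m$-nomial in $n$ variables is {\em simplicial} if
$\dim\Newt(f)=n$ and every facet of $\Newt(f)$ contains exactly $n$
exponent vectors. For integers $p\ge n\ge2$, let
$$\phi_n(p)=\binom{p-\lceil n/2\rceil}{\lfloor n/2\rfloor}+
\binom{p-\lfloor n/2\rfloor-1}{\lceil n/2\rceil-1}.$$
For $m>n$, let $N(n,m)$ be the largest integer $s\le m-n$ such that
$s\le\phi_n(m-s)$.
\end{defn}

An $m$-nomial with $m>n$ is simplicial whenever its exponent vectors
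are in {\em general position}, that is, no $n+1$ of them lie on a
hyperplane. We have $\phi_n(n)=2$, and for $p>n$ the number $\phi_n(p)$
counts the facets of the cyclic $n$-polytope with $p$ vertices.

\begin{thm}\label{noncompact}
Let $m>n\ge2$. The zero set of a simplicial $m$-nomial in $n$
variables has at most $N(n,m)$ non-compact components. For all such
$n$ and $m$, this bound is attained with exponent vectors in general
position.
\end{thm}

For example,
$$N(2,m)=\Big\lfloor\frac m2\Big\rfloor,\qquad
N(3,m)=\Big\lfloor\frac{2m-4}3\Big\rfloor,$$
and $N(n,m)=m-n-1$ for $n+3\le m\le2n+2$. For fixed $n$, the difference
$m-N(n,m)$ has order $m^{1/\lfloor n/2\rfloor}$. For simplicial
$m$-nomials, \cite[Theorem 3]{LRW} bounds $\Non(Z)$ by the number of
facets of $\Newt(f)$, which can have order $m^{\lfloor n/2\rfloor}$,
and gives the sharp value for smooth plane curves. A closely related
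result is the bound $k+1$ (and $k$, if $n,k\ge2$) proved in \cite{BHT}
for hypersurfaces obtained by combinatorial patchworking.

We do not determine the growth of $P(n,m)$, and the exponent in Theorem
\ref{explicit} is still quadratic in $m$. Nor do we know whether
$\lfloor m/2\rfloor$ can be replaced by $1$ in Theorem \ref{rolle}, as
it can for $d=1$. Our last result limits what further improvements are
possible.

\begin{thm}\label{lower}
\
\begin{enumerate}
\item For all $n\ge1$ and $m\ge2$, $K'(n,m)\le P_{comp}(m-1,5m-4)$.
\item For all $n\ge2$, $P(n,2n+1)\ge2^{n-1}+1$. This many components
occur with only two negative coefficients.
\end{enumerate}
\end{thm}

By the first item and Theorem \ref{rolle}, bounding components and
bounding solutions in terms of $m$ alone are the same problem, up to a
constant factor in $m$. The second item gives at least $2^{m/2-2}$
components with $m$ terms, while the exponential lower bounds of
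\cite[Theorem 2]{LRW} stay below $1.21^m$.

Section 2 collects the tools we need. Theorem \ref{noncompact} is
proved in Section 3, Theorems \ref{rolle} and \ref{explicit} in Section
4, and Theorem \ref{lower} in Section 5.

\section{Preliminaries}

\subsection{A known bound for square systems}

Bihan and Sottile \cite{BS} proved the next bound with the constant
$(e^2+3)/4$. It will be used only for Theorem \ref{explicit}.

\begin{thm}\label{ww}
{\em (\cite[Corollary 1.3]{WW})} For $d\ge2$ and $j\ge0$,
$$K'(d,d+j+1)\le\frac32\,2^{\binom j2}d^{\,j}.$$
\end{thm}

\subsection{Logarithmic coordinates and the tree of regions}

From now on we use logarithmic coordinates, so that
$$f(x)=\sum_{i=1}^mc_ie^{\ip{a_i}x},\qquad x\in\R^n .$$
A component of $Z$ is then non-compact exactly when it is unbounded.
Multiplying $f$ by $e^{\ip bx}$ translates the exponent vectors and
does not change the sign of $f$. After this operation and a linear
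change of variables, $f$ depends on only $d=\dim\Newt(f)$ coordinates.
Thus, to bound $\Tot(Z)$ we may assume that $n=d$. If $m=d+1$, then
$\Tot(Z)\le1$ (\cite[Proposition 2]{Per}).

We write $f=f_+-f_-$, where $f_+$ is the sum of the positive terms of
$f$. The logarithm of a non-empty sum of positive terms is a convex
function.

The components of $\{f\le0\}$ and of $\{f\ge0\}$ will be called the
{\em negative} and {\em positive regions} of $f$, and $\nu(f)$ will be
the number of negative regions. Let $T(f)$ be the graph whose nodes are
the regions, with one edge for each component of $Z$, joining the
negative and the positive region that contain it.

\begin{lem}\label{tree}
$T(f)$ is a finite tree. In particular, $\Tot(Z)=\nu(f)+\nu(-f)-1$.
\end{lem}

\begin{proof}
By \cite{Loj}, $\R^n$ has a triangulation in which $\{f\le0\}$ and
$\{f\ge0\}$ are subcomplexes. Since $H_1(\R^n)=0$, the Mayer--Vietoris
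sequence gives an exact sequence
$$0\to H_0(Z)\to H_0(\{f\le0\})\oplus H_0(\{f\ge0\})\to\mathbb Z\to0 .$$
The map from $H_0(Z)$ is the boundary map of $T(f)$, so this graph is
connected and has no cycles. It is finite because $\Tot(Z)$ is finite.
\end{proof}

\subsection{Separating the graph of a polytope}

The following lemma is a theorem of Klee \cite{Kle}, combined with
McMullen's Upper Bound Theorem \cite{McM}, which says that an
$n$-polytope with $p$ vertices has at most $\phi_n(p)$ facets. We
include the short proof.

\begin{lem}\label{klee}
Let $S$ be a set of $p$ vertices of an $n$-polytope $\Delta$, $n\ge2$.
If removing $S$ from the graph of $\Delta$ leaves $\delta\ge2$
components, then $p\ge n$ and $\delta\le\phi_n(p)$.
\end{lem}

\begin{proof}
The inequality $p\ge n$ is Balinski's theorem that the graph is
$n$-connected (\cite[Theorem 3.14]{Zie}). The vertices of $\Delta$ in
an open half-space $\{\ell>0\}$ induce a connected subgraph, because
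each one is joined by an increasing path to the face where $\ell$ is
largest.

If the convex hull of $S$ has dimension $n$, every vertex outside $S$
lies strictly beyond one of its facets. Hence $\delta\le\phi_n(p)$.
Otherwise, $S$ lies in a hyperplane $H$. Every vertex in $H$ has a
neighbor outside $H$, and so $\delta\le2\le\phi_n(p)$.
\end{proof}

\section{On simplicial $m$-nomials}

We first show that the unbounded regions of a simplicial $m$-nomial are
controlled by the graph of its Newton polytope. As in
\cite[Theorem 3]{LRW}, the tool is the moment map.

\begin{lem}\label{vertices}
Let $f$ be simplicial and $\Delta=\Newt(f)$. To each vertex $a_i$ of
$\Delta$ one can assign a region $\pi(a_i)$, having the sign of $c_i$,
in such a way that:
\begin{enumerate}
\item every unbounded region is of the form $\pi(a_i)$;
\item the ends of an edge of $\Delta$ go to equal or adjacent nodes of
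$T(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_i=\pm1$ be the sign of $c_i$, and put
$$w_i(x)=\frac{|c_i|e^{\ip{a_i}x}}{\sum_l|c_l|e^{\ip{a_l}x}},\qquad
\mu(x)=\sum_iw_i(x)a_i,\qquad h(x)=\sum_i\sigma_iw_i(x).$$
The function $h$ has the sign of $f$. The map $\mu$ is a homeomorphism
from $\R^n$ onto the interior of $\Delta$ (\cite[Section 4.2]{Ful},
where real exponents are allowed).

{\it Step 1.} Suppose that $\mu(x_j)\to y\in\partial\Delta$. Every
limit point of the vectors $w(x_j)$ expresses $y$ as a convex
combination of the $a_i$. Since $f$ is simplicial, there is only one
such expression, given by the barycentric coordinates of $y$ in a
facet. So $w(x_j)$ converges to these coordinates. It follows that
$h\circ\mu^{-1}$ extends to a continuous function $\bar h$ on $\Delta$,
which is affine on each facet and equals $\sigma_i$ at each vertex
$a_i$.

Let $y\in\partial\Delta$ with $\bar h(y)\ne0$. A small ball around $y$
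meets the interior of $\Delta$ in a convex set on which $\bar h$ has
constant sign. The preimage of this set under $\mu$ lies in a single
region, which we call $\pi(y)$. The map $\pi$ is locally constant on
$\partial\Delta\cap\{\bar h\ne0\}$. Therefore the ends of an edge have
the same image if they have the same sign. Also, each $\pi(y)$ is the
image of a vertex, because a facet containing $y$ has a vertex with the
sign of $\bar h(y)$, and $\bar h$ does not vanish on the segment
joining $y$ to it.

{\it Step 2.} Suppose that $\mu(x_j)\to y\in\partial\Delta$ and
$\bar h(y)=0$. Let $F$ be the smallest face containing $y$. Its
vertices are affinely independent, so there are $v\in\R^n$ and
$v_0\in\R$ such that $\lambda_i:=\ip{a_i}v-v_0$ equals $\sigma_i$ for
all $a_i\in F$. The barycentric coordinates of $y$ give total weight
$1/2$ to each sign. Hence
$$h(x_j+tv)=\frac{\sum_i\sigma_iw_i(x_j)e^{t\lambda_i}}
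{\sum_iw_i(x_j)e^{t\lambda_i}}\longrightarrow\tanh t$$
in the $C^1$ norm on $[-1,1]$. Similarly, $\mu(x_j\pm v)$ converge to
points $y^\pm\in F$ with $\bar h(y^\pm)=\pm\tanh1$.

For large $j$, the function $h$ is thus strictly increasing on the
segment from $x_j-v\in\pi(y^-)$ to $x_j+v\in\pi(y^+)$. The part of this
segment where $f\le0$ lies in $\pi(y^-)$, and the part where $f\ge0$
lies in $\pi(y^+)$. In particular, these two regions are adjacent.
Taking for $y$ the midpoint of an edge whose ends have opposite signs,
we complete the proof of the second assertion.

{\it Step 3.} Let $U$ be an unbounded region. There are points
$x_j\in U$ with $\mu(x_j)\to y\in\partial\Delta$. If $\bar h(y)\ne0$,
then $U=\pi(y)$. If $\bar h(y)=0$, then $U$ is $\pi(y^-)$ or
$\pi(y^+)$, by Step 2. In either case $U$ is the image of a vertex, by
Step 1.
\end{proof}

We also need a property of the function $\phi_n$.

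\begin{lem}\label{super}
For $p,p'\ge n\ge2$, we have
$\phi_n(p+p'-1)\ge\phi_n(p)+\phi_n(p')-1$.
\end{lem}

\begin{proof}
By Pascal's rule, the differences $\phi_n(p+1)-\phi_n(p)$ are positive
integers and do not decrease with $p$. Hence
$$\phi_n(p+p'-1)-\phi_n(p)\ge\phi_n(n+p'-1)-\phi_n(n)
\ge\big(\phi_n(p')+1\big)-2 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
{\it The upper bound.} Let $T_\infty$ be the subgraph of $T(f)$ induced
on the regions $\pi(a_i)$. The graph of $\Delta=\Newt(f)$ is connected,
so $T_\infty$ is a tree, by Lemmas \ref{tree} and \ref{vertices}. Let
$s$ be its number of edges. An unbounded component of $Z$ joins two
unbounded regions, and therefore $\Non(Z)\le s$. Since $N(n,m)\ge1$, we
may assume that $s\ge2$.

Let $U_1,\dots,U_r$ be the nodes of $T_\infty$ of degree at least $2$.
Call $\delta_i$ the degree of $U_i$, and $p_i$ the number of vertices
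of $\Delta$ sent to $U_i$. Removing these $p_i$ vertices from the graph
of $\Delta$ leaves at least $\delta_i$ components, by the second
assertion of Lemma \ref{vertices}. Lemma \ref{klee} gives $p_i\ge n$
and $\delta_i\le\phi_n(p_i)$.

Put $p=1+\sum_i(p_i-1)$, so that $p\ge n$. Each of the $s+1$ nodes of
$T_\infty$ receives at least one vertex, and so
$$m\ge s+1+\sum_i(p_i-1)=s+p .$$
Adding the degrees in $T_\infty$ and applying Lemma \ref{super}
repeatedly, we get
$$s=1+\sum_i(\delta_i-1)\le1+\sum_i\big(\phi_n(p_i)-1\big)\le\phi_n(p).$$
Thus $s\le m-n$ and $s\le\phi_n(m-s)$, which gives $s\le N(n,m)$.

{\it Sharpness.} Let now $s=N(n,m)$ and $p=m-s$. We choose a polytope
$C$ with vertices $a_1,\dots,a_p$, and points $b_1,\dots,b_s$ outside
$C$, such that
$$\tfrac12(b_j+b_l)\in C\qquad\hbox{for } j\ne l .$$
If $p>n$, let $C$ be a cyclic $n$-polytope, and place the $b_j$
slightly beyond the barycenters of $s\le\phi_n(p)$ different facets.
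The midpoints then lie in the interior of $C$, so we can move all $m$
points into general position. If $p=n$, then $s\le2$. Let $C$ be an
$(n-1)$-simplex, let $b_1$ be a point outside its hyperplane and, if
$s=2$, let $b_2$ be the reflection of $b_1$ in the barycenter of $C$.
These points are in general position too.

Define
$$f_+(x)=\sum_{i=1}^pe^{\ip{a_i}x},\qquad
f(x)=f_+(x)-\frac1{2s}\sum_{j=1}^se^{\ip{b_j}x},$$
and $V_j=\{x: e^{\ip{b_j}x}>f_+(x)\}$. The open sets $V_j$ cover
$\{f\le0\}$. They are pairwise disjoint, because the condition on the
midpoints gives $e^{\ip{b_j+b_l}x}\le f_+(x)^2$. Hence the boundary of
$V_j\cap\{f<0\}$ is contained in $V_j\cap Z$.

Since $b_j\notin C$, there is a ray along which $e^{\ip{b_j}x}/f_+(x)$
tends to infinity. So every large sphere centered at the origin meets
$V_j\cap\{f<0\}$. It also meets the complement of this set, because
$V_j$ lies in the half-space $\ip{b_j-a_1}x>0$. The sphere is
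connected, so it meets $V_j\cap Z$. Thus $V_j\cap Z$ is an unbounded
union of finitely many components of $Z$, and one of them is unbounded.
We conclude that $\Non(Z)\ge s$.
\end{proof}

\section{On arbitrary $m$-nomials}

Throughout this section $f$ is an $m$-nomial in $d$ variables with
$\dim\Newt(f)=d$, having $p$ positive and $q$ negative coefficients.

A small change of the exponents may join components far from the
origin, so we cannot simply assume that $f$ is simplicial. We will
therefore treat one sign at a time, and find a change of exponents that
does not join any two negative regions. A degenerate case must be set
aside first. The argument for it is of the kind used by Feliu and Telek
\cite{FT}.

\begin{lem}\label{flat}
If the exponent vectors of $f_+$ lie in a hyperplane, then
$\nu(f)\le\min\{2,q\}$.
\end{lem}

\begin{proof}
If $q=0$ the set $\{f\le0\}$ is empty, and if $q=1$ it is convex. It
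remains to show that $\nu(f)\le2$.

After a translation of the exponents, there is a vector $v\ne0$
orthogonal to all the exponent vectors of $f_+$. Then $f$ is concave on
the lines parallel to $v$. Call a direction $u\in\{v,-v\}$ {\em
descending} if $\ip au>0$ for some exponent vector $a$ of $f_-$. In
that case $f(x+tu)\to-\infty$ as $t\to+\infty$, uniformly for $x$ in a
compact set. At least one direction is descending, since
$\dim\Newt(f)=d$.

Every point of $\{f\le0\}$ is the origin of a ray which has a
descending direction and stays in $\{f\le0\}$. This follows from
concavity if both directions are descending. If only one is, then $f$
decreases along it. Two rays with the same descending direction lie in
the same region, because the segment joining their origins has a
translate in that direction on which $f<0$. Hence $\nu(f)\le2$.
\end{proof}

In the remaining case, we pull the exponent vectors of $f_-$ towards an
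interior point of $\Newt(f_+)$.

\begin{lem}\label{shrink}
Suppose that $\dim\Newt(f_+)=d$ and $\nu=\nu(f)\ge1$. Then there are
pairwise disjoint open sets $W_1,\dots,W_\nu\subset\R^d$, points
$x_i\in W_i$, and a non-empty set $\mathcal G$ of $m$-nomials with $q$
negative coefficients, open with respect to both coefficients and
exponents, such that every $g\in\mathcal G$ satisfies
$$g(x_i)<0\ \hbox{ for all } i,\qquad
g>0\ \hbox{ outside } W:=W_1\cup\dots\cup W_\nu .$$
\end{lem}

\begin{proof}
The negative regions are finitely many disjoint closed sets, so they
have disjoint open neighborhoods $W_i$. Let $x_i$ be a point of the
$i$-th region. We may assume that the origin is interior to
$\Newt(f_+)$. Then there are $\gamma>0$ and $C$ such that
$\log f_+(x)\ge\gamma|x|-C$ for all $x$.

Fix $M>\max_i\ip{\nabla\log f_-(x_i)}{x_i}$. For $0<\varepsilon<1$, put
$$f_\varepsilon(x)=e^{M\varepsilon}f_-\big((1-\varepsilon)x\big).$$
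We use the convexity of $\log f_-$ twice. First, its graph lies above
its tangent plane at $x_i$, which gives
\begin{equation}\label{points}
f_\varepsilon(x_i)>f_-(x_i)\ge f_+(x_i).
\end{equation}
Second,
$\log f_-((1-\varepsilon)x)\le(1-\varepsilon)\log f_-(x)+\varepsilon\log f_-(0)$.
With $C'=M+\log f_-(0)+C$, this gives
$$\log\frac{f_\varepsilon(x)}{f_+(x)}\le
(1-\varepsilon)\log\frac{f_-(x)}{f_+(x)}+\varepsilon\,(C'-\gamma|x|).$$
Outside $W$, the first summand is negative. The second one is at most
$-\varepsilon\gamma(1+|x|)/2$ outside a closed ball $B$ which does not
depend on $\varepsilon$. On the compact set $B\setminus W$, the function
$\log(f_-/f_+)$ is bounded above by a negative constant. Hence, fixing a
small enough $\varepsilon$, we find $\eta>0$ such that
\begin{equation}\label{margin}
\log\frac{f_\varepsilon(x)}{f_+(x)}\le-\eta\,(1+|x|)
\qquad\hbox{for all } x\notin W .
\end{equation}

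If the exponent vectors and the logarithms of the coefficients of $f_+$
and $f_\varepsilon$ are changed by at most $\theta$, then $\log f_+$ and
$\log f_\varepsilon$ change by at most $\theta(1+|x|)$. By
(\ref{points}) and (\ref{margin}), we can take for $\mathcal G$ the set
of sufficiently small perturbations of $f_+-f_\varepsilon$ whose $m$
exponent vectors are distinct.
\end{proof}

Next we count critical points. Morse theory with respect to the
coefficients is also the method of \cite{FNR}, \cite{BHT} and
\cite{DRR}. Here Lemma \ref{shrink} ensures that the faces of the
Newton polytope contribute nothing to it.

\begin{prop}\label{onesided}
If $m\ge d+2$, then
$$2\nu(f)\le K'(d,m-1)+q+1\qquad\hbox{and}\qquad
\nu(f)\le P_{comp}(d,m)+q .$$
\end{prop}

\begin{proof}
The system $x_1-1=\dots=x_d-1=0$ shows that $K'(d,m-1)\ge1$. Both
inequalities therefore hold if $\nu(f)\le\min\{2,q\}$. By Lemma
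\ref{flat}, we may assume that the hypotheses of Lemma \ref{shrink}
hold, and we use its notation.

{\it Step 1.} Choose $g\in\mathcal G$ with exponent vectors in general
position. Dividing $g$ by the absolute value of one of its negative
terms, we obtain a function $G-1$, where
$$G(x)=\sum_{i=1}^{m-1}\gamma_ie^{\ip{b_i}x}$$
and the points $b_0:=0,b_1,\dots,b_{m-1}$ are in general position. The
$b_i$ span $\R^d$, so $\nabla G$ is a submersion as a function of $x$
and of the coefficients $\gamma_i$. By Sard's theorem, after a small
change of the $\gamma_i$ all the critical points of $G$ are
non-degenerate. The system $\nabla G=0$ involves $m-1$ exponent
vectors, so there are at most $K'(d,m-1)$ critical points. Multiplying
$G$ by a constant close to $1$, we may also assume that $1$ is a
regular value. These changes keep $g$ in $\mathcal G$.

{\it Step 2.} The set $A_i=W_i\cap\{G\le1\}$ is a finite union of
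negative regions of $g$, and it contains $x_i$. By Lemma
\ref{vertices}, $g$ has at most $q$ unbounded negative regions. So at
least $\nu-q$ of the sets $A_i$ are compact. A compact $A_i$ has a
non-empty boundary, on which $g$ vanishes, and so it contains a compact
component of $g^{-1}(0)$. This proves the second inequality.

Moreover, $G(x_i)<1$, so the minimum of $G$ on a compact $A_i$ is
attained at an interior point. Thus $G$ has at least $\nu-q$ critical
points with value less than $1$.

{\it Step 3.} Let $\beta>1$ be a regular value of $G$ which exceeds the
maximum of $G$ on a closed ball containing all the $x_i$. We claim that
$|\nabla G|$ is bounded away from zero outside a compact subset of
$G^{-1}([1,\beta])$.

Otherwise, there are points $z_j$ with $|z_j|\to\infty$,
$G(z_j)\to\lambda\in[1,\beta]$ and $\nabla G(z_j)\to0$. Put
$\gamma_0=-\lambda$, and divide the vector
$(\gamma_ie^{\ip{b_i}{z_j}})_{0\le i<m}$ by its norm, which is at least
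$1$. Along a subsequence, the result tends to a unit vector $w$, and
$z_j/|z_j|$ tends to a unit vector $\xi$. We have
$$\sum_iw_i=0,\qquad\sum_iw_ib_i=0,$$
and $w_i=0$ unless $\ip{b_i}\xi=\max_l\ip{b_l}\xi$. This is an affine
dependence among points $b_i$ lying on a hyperplane, which contradicts
general position. The claim follows.

{\it Step 4.} By the claim, the field $-\nabla G/|\nabla G|^2$ is
bounded on $G^{-1}([1,\beta])$ away from the critical points, so its
trajectories there cannot escape to infinity in finite time. The basic
theorem of Morse theory (\cite[Section 3]{Mil}; see \cite{Pal} for the
non-compact setting) then applies. Up to homotopy, $\{G\le\beta\}$ is
obtained from $\{G\le1\}$ by attaching one cell for each critical point
with value in $(1,\beta)$.

The points $x_1,\dots,x_\nu$ lie in different components of
$\{G\le1\}$, and in a single component of $\{G\le\beta\}$. A cell joins
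at most two components, so at least $\nu-1$ critical points have value
greater than $1$. Together with Steps 1 and 2, this gives
$$(\nu-q)+(\nu-1)\le K'(d,m-1).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{rolle}]
As explained in Section 2, we may assume that $f$ has $d$ variables and
that $m\ge d+2$. Apply Proposition \ref{onesided} to $f$ and to $-f$.
Since $p+q=m$, Lemma \ref{tree} gives
$$2\,\Tot(Z)=2\nu(f)+2\nu(-f)-2\le2K'(d,m-1)+m$$
and $\Tot(Z)\le2P_{comp}(d,m)+m-1$. These are the first and third
items.

Suppose that $d+3\le m\le2d+1$. Replacing $f$ by $-f$ if necessary, we
have $q\le d$. By Lemma \ref{flat}, $\nu(-f)\le2$, and so
$\Tot(Z)\le\nu(f)+1$. If $\nu(f)\le2$, the second item holds because
$K'(d,m-1)+m-d\ge4$. If $\nu(f)\ge3$, Lemma \ref{flat} gives
$p\ge d+1$. Then $q+1\le m-d$, and the second item follows from
Proposition \ref{onesided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
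Put $j=k-1$, so that $m-1=d+j+1$. The first two bounds follow from
Theorem \ref{ww} and the first two items of Theorem \ref{rolle}. Since
$d\le2^{d-1}$, we have
$$2^{\binom j2}d^{\,j}\le2^{\binom j2+j(d-1)}\le2^{\binom{j+d-1}2}
=2^{\binom{m-3}2}.$$
This gives the last bound for $m$-nomials with $d\ge2$ and $k\ge1$. If
$k=0$ there is at most one component. If $d=1$ there are at most $m-1$,
by Descartes' Rule of Signs, and this is also within the bound. Finally,
the bound increases with $m$, and a sum of at most three terms gives at
most two components, so sums with fewer than $m$ terms are covered too.
\end{proof}

\section{On lower bounds}

The first item of Theorem \ref{lower} is proved by rewriting a system
as a system of trinomials before taking a sum of squares.

\begin{proof}[Proof of Theorem \ref{lower}, first item]
Take a system with $K'(n,m)\ge1$ non-degenerate solutions. After
dividing by a monomial, we can write it as
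$$\Lambda\big(e^{\ip{a_1}x},\dots,e^{\ip{a_{m-1}}x}\big)=0,$$
where $\Lambda:\R^{m-1}\to\R^n$ is affine. It is surjective, because
there is a non-degenerate solution. Let $u\mapsto z(u)$ be an affine
bijection from $\R^{m-1-n}$ onto $\Lambda^{-1}(0)$. Each non-degenerate
solution $x$ gives a solution $(x,u)$ of the square system
$$e^{\ip{a_i}x}-z_i(u)=0,\qquad1\le i\le m-1 .$$
This solution is non-degenerate. Indeed, if $(\dot x,\dot u)$ is in the
kernel of the differential, then applying the linear part of $\Lambda$
gives $\dot x=0$, and hence $\dot u=0$.

By the Implicit Function Theorem, these solutions persist, and remain
isolated, when each $z_i(u)$ is replaced by
$(e^{\varepsilon z_i(u)}-1)/\varepsilon$ with $\varepsilon>0$ small.
Each equation now has at most two non-constant terms, so its square has
at most five. The sum of the squares has at most $5m-4$ terms in $m-1$
variables, and at least $K'(n,m)$ isolated zeros.
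\end{proof}

For the second item we fold a parabola repeatedly, spending two
monomials on each fold. Folding by pairs of linear inequalities is an
idea of Ben-Tal and Nemirovski \cite{BN} (see also \cite{KP}), and
Yarotsky \cite{Yar} approximates $t^2$ by iterated folds.

\begin{proof}[Proof of Theorem \ref{lower}, second item]
Let $r=n-1$, and call the variables $y_0,\dots,y_r$. For $1\le j\le r$,
put $\rho_j=2^{r-j}$ and $s_j(y)=y_j+\rho_j-|y_{j-1}|$. Let
$$L(y)=\sum_{j=1}^r(2\rho_jy_j+\rho_j^2).$$
With parameters $\delta,R>0$ to be chosen, define $f=f_+-f_-$ by
$$f_+(y)=1+\sum_{j=1}^r\Big(e^{R(y_{j-1}-y_j-\rho_j)}
+e^{R(-y_{j-1}-y_j-\rho_j)}\Big),$$
$$f_-(y)=e^{-\frac{\delta^2}2\left(L(y)+\frac12\right)}\cosh(\delta y_0).$$
This is a $(2n+1)$-nomial with two negative coefficients. We have
$$\log f_-(y)=\frac{\delta^2}2\Big(\chi(y_0)-L(y)-\frac12\Big),\qquad
\chi(t):=\frac2{\delta^2}\log\cosh(\delta t).$$
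Here $\chi(t)\le t^2$, and we fix $\delta$ so small that
$\chi(t)>t^2-\frac12$ for $|t|\le2^r$.

Let $t$ be an integer with $|t|\le2^r$, and let $y^*$ be the point with
$y^*_0=t$ and $s_j(y^*)=0$ for all $j$. By induction,
$|y_j^*|\le2^{r-j}$. Also, $y_r^*$ is an integer congruent to $t+1$
modulo $2$. Adding the equalities $(y^*_{j-1})^2=(y_j^*+\rho_j)^2$, we
get
$$L(y^*)=t^2-(y_r^*)^2=
\begin{cases}t^2-1&\hbox{if $t$ is even,}\\ t^2&\hbox{if $t$ is odd.}\end{cases}$$

Suppose that $t$ is even. Then $f_-(y^*)>1$. Near $y^*$ there is a
point $y$ with $y_0=t$, $f_-(y)>1$ and $s_j(y)>0$ for all $j$. At this
point $f_+(y)\to1$ as $R\to\infty$. So, for large $R$, the function $f$
takes a negative value on each of these finitely many hyperplanes
$y_0=t$.

Suppose that $t$ is odd, and let $y$ be any point with $y_0=t$. Write
$s_j=s_j(y)$ and $\sigma=\max\{0,-s_1,\dots,-s_r\}$. From
$y_j-y_j^*=s_j+|y_{j-1}|-|y_{j-1}^*|$, we get by induction
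$$|y_j-y_j^*|\le\sum_{i\le j}|s_i|,\qquad
y_j-y_j^*\ge s_j-\sum_{i<j}|s_i| .$$
Since $\sum_{j>i}\rho_j<\rho_i$, it follows that
$$L(y)-L(y^*)\ge2\sum_{i=1}^r\rho_i\,(s_i-|s_i|)\ge-2^{r+2}\sigma .$$
Therefore, if $R\ge2^{r+1}\delta^2$,
$$\log f_-(y)\le2^{r+1}\delta^2\sigma-\frac{\delta^2}4<R\sigma\le\log f_+(y).$$
So $f$ is positive on the whole hyperplane $y_0=t$.

The odd hyperplanes separate the $2^r+1$ even ones from each other.
Hence $\nu(f)\ge2^r+1$ and $\nu(-f)\ge1$, and Lemma \ref{tree} gives
$\Tot(Z)\ge2^{n-1}+1$.
\end{proof}

\begin{rem}
In Theorem \ref{noncompact} it is not enough to assume that the Newton
polytope has full dimension. With $f$ as above, $f(y)+e^{z}$ is a
$(2n+2)$-nomial in $n+1$ variables whose Newton polytope has dimension
$n+1$. Its zero set is homeomorphic to the open set $\{f<0\}$, so it has
at least $2^{n-1}+1$ non-compact components.
\end{rem}

\end{document}
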